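\documentclass{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tc}{\mathfrak{t}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{$L$-cumulants, hidden variables and ranks of flattenings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
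Two blocks of a discrete random vector are independent when a flattening of its distribution has rank one. Zwiernik showed that $L$-cumulants express this by the vanishing of a matrix of coordinates. We determine how far his theorem extends to higher ranks, which correspond to independence given a hidden variable. A family of splits admits cumulants describing all ranks up to $m$ in exactly three cases: $m=1$; $m=2$ and each split crosses at most one other; $m\geq 3$ and no two splits cross. In every other case, no twice differentiable change of coordinates makes these models homogeneous near a product distribution. We also find which $L$-cumulants describe all ranks at a given split, characterize tree cumulants by this property, and extend their product formula to hidden variables with any number of states.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Cumulants owe much of their usefulness to the fact that they turn independence, a nonlinear constraint on moments, into the vanishing of some coordinates. Many models in algebraic statistics, however, are built from independence given a variable that is not observed. Such a statement bounds the rank of a matrix of probabilities (see for example \cite{AR}), and classical cumulants do not keep track of this rank.

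In \cite{Zw} Zwiernik attached a system of cumulants to a lattice $L$ of set partitions and proved that these \textit{$L$-cumulants} still characterize the independence statements recorded in $L$. His aim was to explain why the \textit{tree cumulants} of \cite{ZS2} describe binary hidden tree models so well. In this paper we view his theorem as the rank one case of a statement about all ranks, and we find exactly when that statement is true.

Throughout, $X=(X_1,\ldots,X_n)$ is a random vector and $X_i$ has values $0,\ldots,r_i-1$, where the numbers $r_i\geq 2$ are arbitrary. Its distribution is a point of the affine space $\cA$ of real arrays $P=[p(x)]$ with sum one, and we use the expectation sign for every $P\in\cA$. A \textit{labelled set} is a set $K\subseteq[n]=\{1,\ldots,n\}$ together with an exponent $a_i\in\{1,\ldots,r_i-1\}$ for each $i\in K$. Its subsets inherit the exponents. An ordinary subset of $[n]$ is regarded as a labelled set with all exponents equal to one, and for binary $X$ there are no other labelled sets. Moments $\mu_K$ and cumulants $k_K$ are defined by
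$$
\mu_K\quad=\quad\E\prod_{i\in K}X_i^{a_i}\quad=\quad\sum_{\sigma\in\Pi(K)}k(\sigma).
$$
Here $\Pi(K)$ is the set of partitions of $K$, and for any array $z=[z_K]$ we write $z(\sigma)=\prod_{C\in\sigma}z_C$. As $K$ runs over nonempty labelled sets, the moments and the cumulants form two coordinate systems on $\cA$.

A \textit{split} $s=A|B$ is a partition of $[n]$ into two blocks, called its \textit{sides}. The \textit{flattening} of $P$ at $s$ is the matrix $[p(x_A,x_B)]$, and we denote its rank by $\rk_s(P)$. For an array $z=[z_K]$ let
$$
N_s(z)\quad:=\quad[z_{I\cup J}],
$$
where the rows and the columns are indexed by the \textit{nonempty} labelled subsets $I$ of $A$ and $J$ of $B$. By a \textit{product distribution} we mean one under which $X_1,\ldots,X_n$ are independent. The next lemma recalls the meaning of $\rk_s(P)$.

\begin{lem}\label{lem:rank}
For every $P\in\cA$ we have
\begin{equation}\label{eq:schur}
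\rk_s(P)\quad=\quad1+\rank\,[\mu_{I\cup J}-\mu_I\mu_J]_{I,J\neq\emptyset}.
\end{equation}
If $X_A$ and $X_B$ are independent given a variable with at most $j$ values, then $\rk_s(P)\leq j$. Near any strictly positive product distribution the converse also holds.
\end{lem}
\begin{proof}
Multiplying the flattening on both sides by Kronecker products of Vandermonde matrices gives $[\mu_{I\cup J}]$, with $I,J$ allowed to be empty. Taking the Schur complement of $\mu_\emptyset=1$ proves (\ref{eq:schur}). Conditional independence writes the flattening as a sum of at most $j$ matrices of rank one.

For the converse, let $p_A,p_B$ be the marginals, and subtract $p_Ap_B^T$ from the flattening. The difference is small, has zero row and column sums, and by (\ref{eq:schur}) has rank at most $j-1$. The singular value decomposition writes it as $\sum_{b=1}^{j-1}u_bv_b^T$ with small vectors $u_b,v_b$ of sum zero. Let $\xi$ be uniform on the $j$ vertices of a regular simplex in $\R^{j-1}$, normalized to have mean zero and identity covariance. Then the flattening equals
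$$\E\Big[\big(p_A+\sum_b\xi_bu_b\big)\big(p_B+\sum_b\xi_bv_b\big)^T\Big],$$
and both factors are probability vectors.
\end{proof}

We say that a coordinate system $\ell=[\ell_K]$ on $\cA$ \textit{detects rank $j$ at $s$} if
$$
\rk_s(P)\leq j\quad\Longleftrightarrow\quad\rank N_s(\ell)\leq j-1\qquad\mbox{for all }P\in\cA.
$$
It detects all ranks at $s$ precisely when
\begin{equation}\label{eq:rank}
\rk_s(P)\quad=\quad1+\rank N_s(\ell)\qquad\mbox{for all }P\in\cA.
\end{equation}
By \cite[Theorem 5.2]{Zw}, the moments factor over the blocks of a partition $\pi\in L$ if and only if the $L$-cumulant $\ell_K$ vanishes whenever $K$ is not contained in a block of $\pi$. For a split $\pi$ this says that $L$-cumulants detect rank one. In each of the lattices listed in \cite[Section 2]{Zw} every partition is a common refinement of splits, so for them this case contains the whole theorem.

Our main result, Theorem~\ref{th:main}, decides when a set $S$ of splits admits one system of cumulants that detects the ranks $1,\ldots,m$ at every $s\in S$. Two splits \textit{cross} if each side of one meets both sides of the other. The answer is as follows.
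\begin{itemize}
\item[(R1)] For $m=1$ such a system always exists, as is classical.
\item[(R2)] For $m=2$ it exists if and only if every split in $S$ crosses at most one other split in $S$.
\item[(R3)] For $m\geq3$ it exists if and only if no two splits in $S$ cross, that is, $S$ comes from a tree. In this case all ranks can be detected.
\end{itemize}
The negative statements are not limited to cumulants. When the condition on $S$ fails, no $C^2$ coordinates centered at a product distribution make the corresponding models cones.

The systems needed in (R2) are in general not $L$-cumulants. Indeed, we show in Theorem~\ref{th:lattice} that $L$-cumulants which detect ranks one and two at a split detect all ranks there, and we give a combinatorial criterion for this. For a trivalent tree, tree cumulants are the only cumulants that detect ranks one, two and three at all edges (Theorem~\ref{th:unique}). We also remove the assumption that the hidden variables are binary from the product formulas in \cite[Theorem 6.2 and Proposition 6.4]{Zw}.

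The closest earlier results concern rank two. Zwiernik and Smith \cite{ZS1} replaced the $3\times3$ minors of edge flattenings of a binary tree model by $2\times2$ minors in tree cumulants. Micha{\l}ek, Oeding and Zwiernik \cite{MOZ} did the same for the secant line variety of any Segre product. Proposition~\ref{prop:factor} below is a general form of this comparison, and we do not claim the idea as new. Related coordinates for secant line varieties appear in \cite{CCMRZ,MM}. For rank one, see also the work of Streitberg \cite{Str} and Guella \cite{Gu} on interactions that vanish under independence. Rank conditions along a tree are studied in linear coordinates in \cite{AR,HCSS}. To our knowledge, the obstructions, the cumulants for crossing splits and the two characterization theorems are new.

The plan of the paper is the following. Section~\ref{sec:comb} collects what we need about partitions and splits. In Section~\ref{sec:L} we find the $L$-cumulants that satisfy (\ref{eq:rank}). In Section~\ref{sec:binary} we construct the systems for (R2). In Section~\ref{sec:general} we pass to arbitrary coordinates, prove the main theorem and discuss partitions with more than two blocks. Section~\ref{sec:trees} deals with tree models and hidden Markov processes.

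\section{Basic combinatorics}\label{sec:comb}

Partitions are ordered by refinement. In this paper a \textit{partition lattice} is a set $L\subseteq\Pi([n])$ that contains the one-block partition and $1|2|\cdots|n$ and is closed under common refinement (see Remark~\ref{rem:meet}). The restrictions of its elements to $K$ form a lattice $L(K)$ with the same properties. We say that $L$ is \textit{generated by splits} if each of its elements with at least two blocks is a common refinement of splits in $L$.

The lattice $\Pi([n])$ and the lattice of non-crossing partitions are generated by splits. For another example, let $T$ be a tree in which $n$ distinct vertices, including all the leaves, are numbered by $[n]$. Deleting a set of edges induces a partition of $[n]$, and these \textit{tree partitions} form a lattice generated by the splits of single edges. A path with all vertices numbered gives the interval partitions, and a star with $n$ leaves gives the one-cluster partitions. By the splits-equivalence theorem \cite[Theorem 3.1.4]{SS}, a lattice generated by splits comes from a tree in this way if and only if no two of its splits cross.

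The two lemmas of this section describe the two sides of the condition in (R2). The four-point configuration in the first one is familiar from the definition of weak compatibility in \cite{BD}.

\begin{lem}\label{lem:config}
Suppose that a split $s$ crosses two different splits $s'$ and $s''$. After renaming the elements of $[n]$, these three splits restrict, in some order, either to
$$
12|34,\quad 13|24,\quad 14|23,\qquad\mbox{or to}\qquad 12|345,\quad 23|145,\quad 34|125.
$$
\end{lem}
\begin{proof}
If $s'$ and $s''$ do not cross, they have disjoint sides $C$ and $D$, and $C\cup D\neq[n]$. Choose $5\notin C\cup D$ and write $s=A|B$ with $5\in B$. Choosing $1\in C\cap B$, $2\in C\cap A$, $3\in D\cap A$ and $4\in D\cap B$ gives the second configuration.

Suppose that all three splits cross each other. They define a map $[n]\to\{0,1\}^3$ whose image meets every edge of the cube. If the image contains all four vertices of one parity, we obtain the first configuration. Otherwise it omits an even and an odd vertex. These are not adjacent, so we may take them to be $000$ and $111$, and the other six vertices must lie in the image. Preimages of $110$, $100$, $001$, $011$, $010$, in this order, give the second configuration.
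\end{proof}

Two crossing splits $s,s'$ cut $[n]$ into four nonempty \textit{quadrants}. We number them so that
\begin{equation}\label{eq:quadrants}
s=Q_1\cup Q_2\,|\,Q_3\cup Q_4,\qquad s'=Q_1\cup Q_4\,|\,Q_2\cup Q_3.
\end{equation}
The pair has four \textit{quadrant splits} $Q_i|([n]\setminus Q_i)$ and one \textit{diagonal split} $s''=Q_1\cup Q_3\,|\,Q_2\cup Q_4$. A split is \textit{small} for the pair if one of its sides is contained in a quadrant. A small split crosses none of these seven splits, and $s,s',s''$ are not small.

\begin{lem}\label{lem:small}
A split that crosses neither $s$ nor $s'$ is small. If two small splits cross each other, then their quadrant splits and their diagonal split are also small for $s,s'$.
\end{lem}
\begin{proof}
A split that does not cross $s$ has a side $C$ contained in, say, $Q_1\cup Q_2$. Its other side contains $Q_3\cup Q_4$ and so meets both sides of $s'$. If the split does not cross $s'$, then $C$ misses a side of $s'$ and hence lies in a quadrant.

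Now let $C$ and $C'$ be sides of two crossing splits, each contained in a quadrant. They intersect, so the quadrant is the same. It contains $C\cap C'$, $C\setminus C'$, $C'\setminus C$, $C\cup C'$ and the symmetric difference of $C$ and $C'$, which are sides of the five splits in question.
\end{proof}

\section{$L$-cumulants and ranks of flattenings}\label{sec:L}

\subsection{Definitions and first properties}

It is convenient to place $L$-cumulants in a larger family.

\begin{defn}
A \textit{weight} is a real function $w$ on the partitions of nonempty subsets of $[n]$ that equals one on all one-block partitions. The corresponding \textit{weighted cumulants} are
$$
\ell_K\quad=\quad\sum_{\sigma\in\Pi(K)}w(\sigma)\,k(\sigma),
$$
where $K$ is a nonempty labelled set and $w$ ignores the exponents.
\end{defn}

Since $\ell_K-k_K$ is a polynomial in the cumulants of proper subsets of $K$, weighted cumulants are polynomial coordinates on $\cA$ with a polynomial inverse.

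The $L$-cumulants of a partition lattice $L$ are $\ell_K=\sum_{\pi\in L(K)}\mm(\pi,K)\mu(\pi)$, where $\mm$ is the M\"obius function of $L(K)$. For ordinary sets $K$ this is the definition in \cite{Zw}. For higher exponents we treat $X_i^{a_i}$ as a single variable, whereas \cite{Zw} partitions multisets. We have $\mu(\pi)=\sum_{\sigma\leq\pi}k(\sigma)$, and the elements of $L(K)$ above a given $\sigma\in\Pi(K)$ form an interval. Hence, as in \cite[Proposition 4.3]{Zw}, the $L$-cumulants have the weight
$$
w_L(\sigma)\quad=\quad\begin{cases}0&\mbox{if }\sigma\leq\pi\mbox{ for some }\pi\in L(K)\mbox{ with at least two blocks},\\1&\mbox{otherwise.}\end{cases}
$$
For a lattice of tree partitions they are the tree cumulants, denoted by $\tc_K$.

\begin{rem}\label{rem:meet}
Closure under common refinement is not part of the definition in \cite{Zw}, although all the lattices listed there have it. It cannot be omitted even for rank one. The lattice $\{1|2|3|4,\ 123|4,\ 124|3,\ 1234\}$ gives $\ell_{1234}=-k_{12}\mu_3\mu_4$ when $X_4$ is independent of $(X_1,X_2,X_3)$.
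\end{rem}

A split $t$ \textit{separates} $\sigma\in\Pi(K)$ if both sides of $t$ meet $K$ and every block of $\sigma$ lies in one side. Put $\chi_t(\sigma)=1$ in this case and $\chi_t(\sigma)=0$ otherwise. Any real numbers $c_t$, one for each split of $[n]$, define a weight
\begin{equation}\label{eq:wc}
w_c\quad=\quad\prod_t(1+c_t\chi_t).
\end{equation}
If $L$ is generated by splits, then $w_L=w_c$ with $c_t=-1$ for $t\in L$ and $c_t=0$ otherwise.

\subsection{The rank formula}

Fix a split $s=A|B$. A nonempty set is \textit{mixed} if it meets both $A$ and $B$, and \textit{pure} otherwise. For a partition $\sigma$ let $\sigma_A$ and $\sigma_B$ be the collections of its blocks contained in $A$ and in $B$, and let $U=U(\sigma)$ be the union of its mixed blocks.

\begin{defn}
A weight $w$ \textit{factors at $s$} if there are functions $f,g$ with $f(\emptyset,\cdot)=g(\emptyset,\cdot)=1$ such that every partition $\sigma$ of a mixed set satisfies
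\begin{equation}\label{eq:factor}
w(\sigma)\quad=\quad\begin{cases}0&\mbox{if }U=\emptyset,\\ f(\sigma_A,U\cap A)\,g(\sigma_B,U\cap B)&\mbox{if }U\neq\emptyset.\end{cases}
\end{equation}
\end{defn}

For mixed $K$ let $z_K$ be the sum of $k(\sigma)$ over those $\sigma\in\Pi(K)$ all of whose blocks are mixed. By triangularity, the $z_K$ together with the cumulants of pure sets are coordinates on $\cA$.

\begin{prop}\label{prop:factor}
We have $\rk_s(P)=1+\rank N_s(z)$. If $w$ factors at $s$, then its weighted cumulants satisfy (\ref{eq:rank}).
\end{prop}
\begin{proof}
For nonempty labelled subsets $I,I'$ of $A$ put
$$
F_{I,I'}\,\,=\sum_{\tau\in\Pi(I\setminus I')}f(\tau,I')\,k(\tau)\quad\mbox{if }I'\subseteq I,\qquad F_{I,I'}=0\quad\mbox{otherwise},
$$
and define $G$ in the same way from $g$ and $B$. Both matrices are triangular with ones on the diagonal. Grouping the partitions of $I\cup J$ according to $I'=U\cap A$ and $J'=U\cap B$ gives
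$$
N_s(\ell)\quad=\quad F\,N_s(z)\,G^T.
$$
So $N_s(\ell)$ and $N_s(z)$ have the same rank. In the special case $f=g=1$ we have $\ell_{I\cup J}=\mu_{I\cup J}-\mu_I\mu_J$, and (\ref{eq:schur}) shows that this rank is $\rk_s(P)-1$.
\end{proof}

Note that $N_s(z)=0$ if and only if $N_s(k)=0$. Thus classical cumulants detect rank one at every split, which is (R1).

\begin{lem}\label{lem:wc}
If $c_s=-1$, and $c_t=0$ for every $t$ that crosses $s$, then $w_c$ factors at $s$.
\end{lem}
\begin{proof}
Let $\sigma$ be a partition of a mixed set $K$. The factor $1-\chi_s(\sigma)$ is zero if $U=\emptyset$ and one otherwise. Every other $t$ with $c_t\neq0$ has a side $C$ strictly contained in $A$ or in $B$. Suppose that $C\subset A$. The other side of $t$ meets $K$, so $t$ separates $\sigma$ exactly when $C\cap K$ is a nonempty union of blocks of $\sigma_A$. This condition depends only on $\sigma_A$ and $U\cap A$, and it fails if $\sigma_A=\emptyset$. We take for $f$ the product of the factors of these splits in (\ref{eq:wc}), and for $g$ the product of the factors with $C\subset B$.
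\end{proof}

We can now say exactly when the independence theorem for $L$-cumulants extends to higher ranks.

\begin{thm}\label{th:lattice}
For a partition lattice $L$ and a split $s$, these conditions are equivalent:
\begin{itemize}
\item[(i)] the $L$-cumulants satisfy $\rk_s(P)=1+\rank N_s(\ell)$ for all $P\in\cA$,
\item[(ii)] the $L$-cumulants detect ranks one and two at $s$,
\item[(iii)] $w_L$ factors at $s$.
\end{itemize}
If $L$ is generated by splits, they are also equivalent to:
\begin{itemize}
\item[(iv)] $s\in L$ and $s$ crosses no split in $L$.
\end{itemize}
\end{thm}
\begin{proof}
Clearly (i) implies (ii), and (iii) implies (i) by Proposition~\ref{prop:factor}. Assume (ii) and write $w=w_L$. Consider the points of $\cA$ at which the cumulants of pure sets are arbitrary and
$$z_{I\cup J}\,\,=\,\,\varepsilon\,x_Iy_J,$$
where $\varepsilon$, $x_I$ and $y_J$ are free parameters. At these points $\rk_s(P)\leq2$, and induction on $|I\cup J|$ gives $k_{I\cup J}=\varepsilon x_Iy_J+O(\varepsilon^2)$. For $\varepsilon=0$ the rank is one, so $N_s(\ell)=0$ for all values of the pure cumulants. Hence $w(\sigma)=0$ for every partition of a mixed set with $U=\emptyset$.

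Fix $a\in A$ and $b\in B$. Let $f(\tau,I)$ be the weight of the partition obtained by adding the block $I\cup\{b\}$ to $\tau$, and let $g(\tau,J)$ be the weight of the partition obtained by adding the block $J\cup\{a\}$ to $\tau$. Define a weight $w'$ by (\ref{eq:factor}) on partitions of mixed sets and by $w'=w$ elsewhere, and let $\ell'$ be its weighted cumulants. By construction $w$ and $w'$ agree on the partitions of all sets $I\cup\{b\}$ and $\{a\}\cup J$ with $I\subseteq A$, $J\subseteq B$. So $N_s(\ell)$ and $N_s(\ell')$ have the same row $\{a\}$ and the same column $\{b\}$, and these meet in the entry $\varepsilon x_ay_b$. Both matrices have rank at most one, by (ii) and by Proposition~\ref{prop:factor} respectively. They are therefore equal when $\varepsilon x_ay_b\neq0$, and hence for all values of the parameters.

Suppose that $w\neq w'$ on $\Pi(K)$ for some $K\subseteq[n]$. Let $d$ be the least number of mixed blocks in a partition of $K$ on which they differ. The coefficient of $\varepsilon^d$ in $\ell_K-\ell'_K$ gives the polynomial identity
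$$
\sum_{\sigma}\big(w(\sigma)-w'(\sigma)\big)\,k(\sigma_A)\,k(\sigma_B)\prod_{C\in\sigma\ {\rm mixed}}x_{C\cap A}\,y_{C\cap B}\quad=\quad0,
$$
where $\sigma$ runs over the partitions of $K$ with $d$ mixed blocks. The monomial attached to $\sigma$ determines $\sigma_A$, $\sigma_B$ and $U$, and so it determines $w'(\sigma)$. Both $w$ and $w'$ take only the values $0$ and $1$. Hence the nonzero terms with a given monomial all have the same sign and cannot cancel. This contradiction shows that $w=w'$, which is (iii).

Next, (iii) gives $w_L(s)=0$, so $s\in L$. If $t$ crosses $s$, then both blocks of $t$ are mixed, so (iii) gives $w_L(t)=1$ and $t\notin L$. Thus (iii) implies (iv). If $L$ is generated by splits, the converse is Lemma~\ref{lem:wc}.
\end{proof}

\begin{cor}\label{cor:tree}
Let $L$ be generated by splits. The $L$-cumulants satisfy (\ref{eq:rank}) at every split in $L$ if and only if $L$ is a lattice of tree partitions.
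\end{cor}

\begin{exmp}
Tree cumulants, Boolean cumulants and central moments detect all ranks at every split of their lattices. Classical cumulants and free cumulants do so only at the splits $i|([n]\setminus i)$.
\end{exmp}

\subsection{A characterization of tree cumulants}

Let $T$ be a trivalent tree with leaf set $[n]$, and let $T(K)$ be the smallest subtree containing $K$. The next result shows that the rank formula singles out tree cumulants among all weighted cumulants.

\begin{thm}\label{th:unique}
If weighted cumulants $\ell$ detect ranks one, two and three at every split of $T$, then $\ell=\tc$.
\end{thm}
\begin{proof}
If the weights differ, choose a minimal ordinary set $K$ with $\ell_K\neq\tc_K$. Writing classical cumulants in terms of tree cumulants, we obtain $\ell_K-\tc_K=\sum_\sigma\delta(\sigma)\tc(\sigma)$, where $\sigma$ runs over the partitions of $K$ with at least two blocks. Fix $\sigma$ with $\delta(\sigma)\neq0$.

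We claim that $T$ has a split $s=A|B$ for which $K$ is mixed, at most two blocks of $\sigma$ are mixed, and no mixed block contains $K\cap A$ or $K\cap B$. A split that separates $\sigma$ has these properties, so assume that $T$ has none. Then $\sigma$ has no singleton blocks, and no set $K\setminus\{i\}$ is contained in a block. Among the sides of splits of $T(K)$ that are not contained in a block, choose a minimal one $C$. Since $T$ is trivalent, $C$ is the union of two smaller sides $C_1$ and $C_2$. They lie in two different blocks $B_1$ and $B_2$. Only these blocks can be mixed for $C|(K\setminus C)$, and neither contains $C$. If $B_1$ contained $K\setminus C$, then $B_2=C_2$ and a split of $T$ would separate $\sigma$. The same holds with $B_1$ and $B_2$ exchanged, and the claim follows.

Let $P\in\cA$ be the point at which the tree cumulants of the blocks of $\sigma$ equal one and all other tree cumulants vanish. If $\sigma$ has $d\leq2$ mixed blocks, then $N_s(\tc)$ has $d$ nonzero entries, lying in distinct rows and columns. So $\rk_s(P)=d+1\leq3$ by Corollary~\ref{cor:tree}. The submatrix of $N_s(\ell)$ indexed by subsets of $K$ has the same nonzero entries and one more, namely $\ell_K=\delta(\sigma)$. By the claim this entry lies in a new row and a new column. Hence $\rank N_s(\ell)\geq d+1$, and $\ell$ does not detect rank $d+1$ at $s$.
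\end{proof}

\section{Binary hidden variables}\label{sec:binary}

By Theorem~\ref{th:lattice} and its proof, no $L$-cumulants detect ranks one and two at both splits of a crossing pair. Other weights can do this, as the following example shows.

\begin{exmp}\label{ex:square}
Let $n=4$, and denote central moments by $\mu'_K$. Put $\ell_K=k_K$ for $|K|\leq3$ and
$$
\ell_{1234}\quad=\quad k_{1234}+2k_{13}k_{24}\quad=\quad\mu'_{1234}-\mu'_{12}\mu'_{34}-\mu'_{14}\mu'_{23}+\mu'_{13}\mu'_{24}.
$$
The tree cumulant for the quartet tree $12|34$ is $\mu'_{1234}-\mu'_{12}\mu'_{34}$. It differs from $\ell_{1234}$ by $k_{13}k_{24}-k_{14}k_{23}$, which is a minor of both $N_{12|34}(\tc)$ and $N_{12|34}(\ell)$. So the two matrices agree as soon as one of them has rank at most one. The same is true for $14|23$. Hence $\ell$ detects ranks one and two at all splits of both quartet trees. In particular, rank three cannot be omitted from Theorem~\ref{th:unique}.
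\end{exmp}

\begin{thm}\label{th:binary}
Let $S$ be a set of splits, each of which crosses at most one other split in $S$. Put $c_t=-1$ if $t\in S$ or $t$ is a quadrant split of a crossing pair in $S$. Put $c_t=1$ if $t$ is the diagonal split of such a pair, and $c_t=0$ otherwise. Then the weighted cumulants of $w_c$ detect ranks one and two at every split in $S$.
\end{thm}
\begin{proof}
Let $s,s'$ be a crossing pair in $S$ with diagonal split $s''$. By Lemma~\ref{lem:small}, all other elements of $S$, all quadrant splits, and the diagonal splits of all other pairs are small for $s,s'$. None of them equals $s''$, so $c$ is well defined. It also follows that a split of $S$ which is in no crossing pair crosses no $t$ with $c_t\neq0$. At such a split all ranks are detected, by Lemma~\ref{lem:wc} and Proposition~\ref{prop:factor}.

It remains to treat a member $s$ of a crossing pair $s,s'$, with quadrants as in (\ref{eq:quadrants}). Write
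$$w_c\quad=\quad w^0\,(1-\chi_{s'})(1+\chi_{s''}),$$
where $w^0$ is the product of the remaining factors in (\ref{eq:wc}). By Lemma~\ref{lem:wc} and Proposition~\ref{prop:factor}, the weighted cumulants $\ell^0$ of $w^0$ detect all ranks at $s$. Put $K_i=K\cap Q_i$. We claim that $\ell_K=\ell^0_K$ if some $K_i$ is empty, and that otherwise
\begin{equation}\label{eq:minor}
\ell_K\quad=\quad\ell^0_K+\ell^0_{K_1\cup K_3}\ell^0_{K_2\cup K_4}-\ell^0_{K_1\cup K_4}\ell^0_{K_2\cup K_3}.
\end{equation}

Let $\sigma\in\Pi(K)$ satisfy $w^0(\sigma)\neq0$, so that no quadrant split separates $\sigma$. If $s'$ or $s''$ separates $\sigma$, then all four $K_i$ are nonempty, since otherwise that split would restrict to $K$ in the same way as a quadrant split. Moreover $s'$ and $s''$ cannot both separate $\sigma$, because $K_1$ would then be a union of blocks. This proves the first part of the claim and shows that $w_c=w^0(1-\chi_{s'}+\chi_{s''})$.

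Suppose now that all $K_i$ are nonempty. The partitions separated by $s'$ are the unions $\sigma=\tau\cup\tau'$ with $\tau\in\Pi(K_1\cup K_4)$ and $\tau'\in\Pi(K_2\cup K_3)$. We check that $w^0(\sigma)=w^0(\tau)w^0(\tau')$. If $t$ has a side in $Q_1$ or in $Q_4$, then $\chi_t(\sigma)=\chi_t(\tau)$ and $\chi_t(\tau')=0$. The symmetric statement holds for $Q_2$ and $Q_3$. So the small splits contribute equally to both sides. The only other factor of $w^0$ is $1-\chi_s$. If $s$ separates one of $\sigma,\tau,\tau'$, then some $K_i$ is a union of blocks and both sides already vanish because of a quadrant split. Otherwise this factor equals one throughout. Summing over $\tau$ and $\tau'$ we get
$$
\sum_{\sigma\in\Pi(K)}w^0(\sigma)\chi_{s'}(\sigma)k(\sigma)\quad=\quad\ell^0_{K_1\cup K_4}\ell^0_{K_2\cup K_3}.
$$
The same argument applies to $s''$, and (\ref{eq:minor}) follows.

The correction in (\ref{eq:minor}) is the minor of $N_s(\ell^0)$ with rows $K_1,K_2$ and columns $K_3,K_4$. Each of its entries involves only two quadrants, so it is also a minor of $N_s(\ell)$. Hence the two matrices are equal whenever one of them has rank at most one. It follows that $\ell$ detects ranks one and two at $s$.
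\end{proof}

\section{General coordinate systems}\label{sec:general}

In this section we show that the constructions above cannot be improved, even if we give up cumulants altogether. Fix a strictly positive product distribution $P_0$. A \textit{chart} is a $C^2$ diffeomorphism $\Phi$ from an open neighbourhood $\cU$ of $P_0$ in $\cA$ onto an open subset of a vector space, with $\Phi(P_0)=0$. A set $Z\subseteq\cA$ is \textit{conical} in this chart if $\Phi(Z\cap\cU)=\cC\cap\Phi(\cU)$ for some set $\cC$ that is stable under multiplication by positive scalars. This holds, for instance, if $Z$ is given by homogeneous equations in the new coordinates.

Let $\nu_K$ be the moments obtained by replacing each $X_i^a$ with $X_i^a-\E_{P_0}X_i^a$. They are affine coordinates that vanish at $P_0$, and (\ref{eq:schur}) holds for them with the same proof. Composing a chart with an invertible linear map does not change which sets are conical. So we always assume that
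\begin{equation}\label{eq:taylor}
\Phi(\nu)\quad=\quad\nu+q(\nu)+o(|\nu|^2),
\end{equation}
where $q=[q_K]$ is an array of quadratic forms. The \textit{tangent cone} $\TC(Z)$ is the set of all limits of $\nu^{(i)}/\varepsilon_i$ with $\nu^{(i)}\in Z$ and $\varepsilon_i\downarrow0$.

\begin{lem}\label{lem:cone}
If $Z$ is conical in $\Phi$, then $\Phi(Z\cap\cU)\subseteq\TC(Z)$. Moreover, for every $v\in\TC(Z)$ the closure of $Z$ contains a curve of the form $\varepsilon v+O(\varepsilon^2)$, $\varepsilon\downarrow0$.
\end{lem}
\begin{proof}
The derivative of $\Phi$ at the origin is the identity, so $\TC(Z)=\TC(\cC)$, and this is the closure of $\cC$. The first statement follows, and for the second we take the curve $\Phi^{-1}(\varepsilon v)$.
\end{proof}

\subsection{Families of splits}

Let $V(s,j)=\{P\in\cA:\rk_s(P)\leq j\}$. By Lemma~\ref{lem:rank}, near $P_0$ this is the model in which the two sides of $s$ are independent given a hidden variable with at most $j$ values. For disjoint nonempty ordinary sets $I,J$, let $u(I|J)=u(J|I)$ be the coefficient of $\nu_I\nu_J$ in $q_{I\cup J}$. In this subsection we abbreviate $I\cup J$ to $IJ$.

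\begin{lem}\label{lem:relations}
Let $s=A|B$ and suppose that $V(s,j)$ is conical in $\Phi$. Let $I,I'\subseteq A$ and $J,J'\subseteq B$ be nonempty, with $I\cap I'=\emptyset$. Then
\begin{align}
u(I|J)&=-1&&\mbox{if }j=1,\label{eq:u1}\\
u(IJ|I'J')+u(IJ'|I'J)&=0&&\mbox{if }j=2\mbox{ and }J\cap J'=\emptyset,\label{eq:u2}\\
u(I'|IJ)-u(I'|IJ')&=0&&\mbox{if }j=2,\label{eq:u3}\\
u(IJ|I'J')&=0&&\mbox{if }j=3\mbox{ and }J\cap J'=\emptyset.\label{eq:u4}
\end{align}
\end{lem}
\begin{proof}
Let $W=\{v:\rank N_s(v)\leq j-1\}$. Define $\Psi(v)_K=v_K+v_{K\cap A}v_{K\cap B}$ for mixed $K$ and $\Psi(v)_K=v_K$ for pure $K$. By (\ref{eq:schur}) we have $V(s,j)=\Psi(W)$. Since $W$ is a closed cone and the automorphism $\Psi$ is tangent to the identity, $\TC(V(s,j))=W$. By Lemma~\ref{lem:cone}, $\Phi(\Psi(\varepsilon v))\in W$ for $v\in W$ and small $\varepsilon>0$. In view of (\ref{eq:taylor}) this says that
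$$
\rank\big(N_s(v)+\varepsilon N_s(v')+o(\varepsilon)\big)\leq j-1,\qquad\mbox{where }\ v'_K=q_K(v)+v_{K\cap A}v_{K\cap B}.
$$
Suppose that $N_s(v)$ has rank exactly $j-1$, and choose bases in which it is an identity block bordered by zeros. The Schur complement of this block in the perturbed matrix must vanish. Its term of order $\varepsilon$ gives
\begin{equation}\label{eq:tangent}
\alpha^TN_s(v')\,\beta=0\qquad\mbox{whenever }\ \alpha^TN_s(v)=0\ \mbox{ and }\ N_s(v)\beta=0.
\end{equation}
We apply this to four choices of $v$. Coordinates that are not mentioned are zero, $x,x',y,y'$ are arbitrary nonzero numbers, and $e_I$ denotes a unit vector.

For (\ref{eq:u1}) take $v_I=x$ and $v_J=y$. Then $N_s(v)=0$, so $q_{IJ}(v)+xy=0$, and we read off the coefficient of $xy$.

For (\ref{eq:u2}) take $v_{IJ}=xy$, $v_{IJ'}=xy'$, $v_{I'J}=x'y$ and $v_{I'J'}=x'y'$. Then $N_s(v)$ has rank one, and (\ref{eq:tangent}) with $\alpha=e_{II'}$ and $\beta=e_{JJ'}$ gives $q_{II'JJ'}(v)=0$. The coefficient of $xx'yy'$ is (\ref{eq:u2}).

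For (\ref{eq:u3}) we may assume $J\neq J'$. Take $v_{I'}=x$, $v_{IJ}=y$ and $v_{IJ'}=y'$. The rank is one, and $\alpha=e_{II'}$, $\beta=y'e_J-ye_{J'}$ give $y'q_{II'J}(v)-yq_{II'J'}(v)=0$. The coefficient of $xyy'$ is (\ref{eq:u3}).

For (\ref{eq:u4}) take $v_{IJ}=x$ and $v_{I'J'}=y$. The rank is two, and $\alpha=e_{II'}$, $\beta=e_{JJ'}$ give $q_{II'JJ'}(v)=0$. The coefficient of $xy$ is (\ref{eq:u4}).
\end{proof}

We now come to the main result of the paper.

\begin{thm}\label{th:main}
Let $S$ be a set of splits of $[n]$ and let $m\geq1$. For any $r_1,\ldots,r_n\geq2$, these conditions are equivalent:
\begin{itemize}
\item[(i)] some weighted cumulants detect the ranks $1,\ldots,m$ at every $s\in S$,
\item[(ii)] there is a chart in which all the sets $V(s,j)$ with $s\in S$ and $1\leq j\leq m$ are conical,
\item[(iii)] $m=1$; or $m=2$ and every split in $S$ crosses at most one other split in $S$; or $m\geq3$ and no two splits in $S$ cross.
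\end{itemize}
\end{thm}
\begin{proof}
Assume (iii). For $m=1$ we use classical cumulants, and for $m=2$ we use Theorem~\ref{th:binary}. For $m\geq3$ we take $c_t=-1$ on $S$ and $c_t=0$ elsewhere, and apply Lemma~\ref{lem:wc} and Proposition~\ref{prop:factor}. This proves (i). If $\ell$ is as in (i), then $N_s(\ell(P_0))=0$ for all $s\in S$, and the chart $\ell-\ell(P_0)$ satisfies (ii).

Assume (ii). Suppose that $m\geq3$ and that two splits in $S$ cross. On four suitable elements they restrict to $12|34$ and $13|24$. Then (\ref{eq:u4}) for the first split gives $u(13|24)=0$, while (\ref{eq:u1}) for the second gives $u(13|24)=-1$. This is a contradiction.

Suppose that $m=2$ and that some split in $S$ crosses two others. We apply Lemma~\ref{lem:config}. In the first configuration, (\ref{eq:u1}) gives $u(13|24)=u(14|23)=-1$, which contradicts (\ref{eq:u2}) for $12|34$. In the second configuration we have
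$$
\begin{array}{rcrl}
-1&=&u(23|45)&\qquad\mbox{by (\ref{eq:u1}) for }23|145,\\
&=&u(13|45)&\qquad\mbox{by (\ref{eq:u3}) for }345|12,\\
&=&-u(14|35)&\qquad\mbox{by (\ref{eq:u2}) for }34|125,\\
&=&-u(14|235)&\qquad\mbox{by (\ref{eq:u3}) for }145|23,\\
&=&u(24|135)&\qquad\mbox{by (\ref{eq:u2}) for }12|345,\\
&=&-u(34|125)&\qquad\mbox{by (\ref{eq:u2}) for }23|145,\\
&=&1&\qquad\mbox{by (\ref{eq:u1}) for }34|125.
\end{array}
$$
This contradiction proves (iii).
\end{proof}

\begin{rem}
Some smoothness is needed in (ii). Every $V(s,j)$ is stable under $\nu_K\mapsto\lambda^{|K|}\nu_K$ for $\lambda>0$. So the homeomorphism $\nu_K\mapsto{\rm sign}(\nu_K)|\nu_K|^{1/|K|}$ turns all these sets into cones.
\end{rem}

\subsection{Partitions with more than two blocks}

For $\pi\in\Pi([n])$ let $\cM(\pi,m)$ be the model in which the blocks of $\pi$ are jointly independent given a hidden variable with at most $m$ values. For $m=2$ its Zariski closure is a cone in suitable cumulants, by \cite[Section 3.3]{Zw} and \cite{MOZ}. Using the commutation equations of Strassen \cite{St}, we show that this does not extend to more hidden states.

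\begin{prop}\label{prop:three}
Let $m\geq3$, and suppose that three different blocks of $\pi$ each contain an index $i$ with $r_i\geq m$. Then no set $Z$ that lies between $\cM(\pi,m)$ and its Zariski closure is conical in any chart.
\end{prop}
\begin{proof}
Call the three indices $1,2,3$. For each of them choose functions $e^i_0=1,e^i_1,\ldots,e^i_{m-1}$ of $X_i$ that are orthonormal under $P_0$. Let $M_c$ be the $m\times m$ matrix $[\E\,e^1_ae^2_be^3_c]_{a,b}$. On $\cM(\pi,m)$ we can write $M_c=FD_cG^T$ with $m\times m$ matrices $F,G$ that do not depend on $c$ and with $D_c$ diagonal. Hence
\begin{equation}\label{eq:strassen}
M_1M_0^{-1}M_2-M_2M_0^{-1}M_1=0\qquad\mbox{whenever }\det M_0\neq0.
\end{equation}
Multiplied by $(\det M_0)^2$, this is a polynomial equation valid on the whole model. So (\ref{eq:strassen}) holds on the Zariski closure.

Let $\xi\in\R^{m-1}$ take $m$ values and have mean zero and identity covariance. For small $\varepsilon>0$ the distribution
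$$
p_0(x)\ \E_\xi\prod_{i=1}^3\Big(1+\sqrt\varepsilon\,\sum_{a=1}^{m-1}\xi_a\,e^i_a(x_i)\Big)
$$
lies in $\cM(\pi,m)$. It equals $P_0+\varepsilon v+O(\varepsilon^{3/2})$, where $v=p_0\sum_{i<j\leq3}\sum_{a\geq1}e^i_ae^j_a$. Thus $v\in\TC(Z)$. If $Z$ were conical, Lemma~\ref{lem:cone} would give a curve $P_0+\varepsilon v+O(\varepsilon^2)$ in the closure of $Z$. Along this curve
$$
M_0=\diag(1,\varepsilon,\ldots,\varepsilon)+O(\varepsilon^2),\qquad M_c=\varepsilon(E_{0c}+E_{c0})+O(\varepsilon^2)\quad(c=1,2),
$$
where the $E_{ab}$ are matrix units. Multiply all three matrices on both sides by $\diag(1,\varepsilon^{-1/2},\ldots,\varepsilon^{-1/2})$, which preserves (\ref{eq:strassen}). Then $M_0$ becomes the identity up to $O(\varepsilon)$, and $M_c$ becomes $\sqrt\varepsilon(E_{0c}+E_{c0})+O(\varepsilon)$. The left-hand side of (\ref{eq:strassen}) becomes $\varepsilon(E_{12}-E_{21})+O(\varepsilon^{3/2})$, which is not zero.
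\end{proof}

Together with Theorem~\ref{th:main} and Lemma~\ref{lem:rank}, this gives the following.

\begin{cor}
Let $m\geq3$ and $r_i\geq m$ for all $i$. Let $S$ be a set of partitions of $[n]$, each with at least two blocks. The models $\cM(\pi,j)$ with $\pi\in S$ and $j\leq m$ are conical in a common chart if and only if $S$ consists of splits, no two of which cross.
\end{cor}

For $m=2$ our classification covers families of splits only. We leave open the corresponding question for several partitions with more than two blocks.

\section{Tree cumulants and general hidden Markov processes}\label{sec:trees}

By Corollary~\ref{cor:tree}, a hidden variable with $r$ states at an end of an edge forces the matrix of tree cumulants for that edge to have rank at most $r-1$. We finish with a parametrization that displays all these bounds at once.

\subsection{Tree models}

Let $T=(V,E)$ be any tree with leaf set $[n]$, and let $(Y_v)_{v\in V}$ be a Markov process on $T$ with $Y_i=X_i$ at the leaves. Each $Y_v$ has $r_v$ states, all of positive probability. Write $p_v$ and $p_{uv}$ for the marginal distributions and put $h_{uv}=p_{uv}/(p_up_v)$. The Markov property says that the joint distribution on any subtree is the product of the $p_v$ over its vertices and the $h_{uv}$ over its edges.

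For each $v$ choose a column vector $e^v$ of $r_v-1$ orthonormal functions of $Y_v$ with mean zero. Let $R_{uv}=\E[e^u(e^v)^T]$ be the correlation matrix of an edge, and let $\Gamma_v^{(d)}=\E[(e^v)^{\otimes d}]$. Thus $\Gamma^{(2)}_v$ is the identity matrix and $\Gamma^{(3)}_v$ is the skewness tensor of $Y_v$.

\begin{thm}\label{th:tree}
Let $K$ be a labelled set with $|K|\geq2$, and let $V(K)$ and $E(K)$ be the vertices and edges of $T(K)$. Then
\begin{equation}\label{eq:tree}
\tc_K\quad=\quad\sum_{y}\ \prod_{v\in V(K)}p_v(y_v)\prod_{uv\in E(K)}\big(h_{uv}(y_u,y_v)-1\big)\prod_{i\in K}y_i^{a_i},
\end{equation}
where $y$ runs over the states of the vertices in $V(K)$. Equivalently, $\tc_K$ is the contraction along $T(K)$ of the vectors $\E[X_i^{a_i}e^i]$ at the leaves, the matrices $R_{uv}$ on the edges, and the tensors $\Gamma_v^{(\deg v)}$ at the inner vertices, with degrees taken in $T(K)$.
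\end{thm}
\begin{proof}
On $\Pi(K)$ the weight of tree cumulants is $\prod_{t\in E(K)}(1-\chi_t)$, where we identify an edge with its split. Repeated factors do no harm, as each takes the values $0$ and $1$. Expanding the product gives
$$
\tc_K\quad=\quad\sum_{E'\subseteq E(K)}(-1)^{|E'|}\mu(\pi_{E'}),
$$
where $\pi_{E'}$ is the partition of $K$ obtained by deleting $E'$. If we replace $h_{uv}$ by $1$ for all $uv\in E'$, the joint distribution on $T(K)$ becomes the product of its marginals on the components left by this deletion. Under this product the expectation of $\prod_{i\in K}y_i^{a_i}$ is $\mu(\pi_{E'})$. Summing with signs proves (\ref{eq:tree}). The second statement follows from Lancaster's orthogonal expansion \cite{La}, which here reads $h_{uv}-1=(e^u)^TR_{uv}\,e^v$.
\end{proof}

If all variables are binary and $T$ is trivalent, every factor is a number. Then $\tc_K$ is a product of standard deviations, edge correlations and skewnesses, which is the monomial parametrization of \cite{ZS2} quoted in \cite[Theorem 6.2]{Zw}.

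\subsection{Hidden Markov processes}

Let $H_1,\ldots,H_n$ be a Markov chain on $r$ states, all of positive probability. Suppose that the $X_i$ are independent given the chain and that $X_i$ depends only on $H_i$. This is a Markov process on the caterpillar tree with spine $H_1,\ldots,H_n$. Let $e^i$ now be the vector chosen for $H_i$, let $\bar X_i=X_i^{a_i}-\E X_i^{a_i}$, and put
$$
b_i=\E[\bar X_ie^i],\qquad G_i=\E[\bar X_ie^i(e^i)^T],\qquad R_{ij}=R_{i,i+1}\cdots R_{j-1,j}.
$$

\begin{cor}\label{cor:hmm}
For $K=\{i_1<\cdots<i_d\}$ with $d\geq2$ we have
$$
\tc_K\quad=\quad b_{i_1}^T\,R_{i_1i_2}\,G_{i_2}\,R_{i_2i_3}\cdots G_{i_{d-1}}\,R_{i_{d-1}i_d}\,b_{i_d},
$$
where all the matrices have size $(r-1)\times(r-1)$.
\end{cor}
\begin{proof}
In (\ref{eq:tree}), summing over the state of a leaf $i$ produces the factor $\E[\bar X_i|H_i]$. We expand each spine edge as in the proof of Theorem~\ref{th:tree} and sum over the states of the $H_i$. This gives $b_i$ at the two ends, $G_i$ at the other elements of $K$, and the identity matrix at the remaining spine vertices.
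\end{proof}

For $r=2$ we have $\E[\bar X_i|H_i]=b_ie^i$, so $G_i$ is $b_i$ times the skewness of $H_i$, and we recover \cite[Proposition 6.4]{Zw}. Centering the transition operators along a chain is a classical device, used for the centered moments in \cite{SaSt}. Formula (\ref{eq:tree}) is its counterpart for trees.

\end{document}
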